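\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp Jackson type estimates for approximation by reciprocals of polynomials on the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

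\begin{document}
\maketitle

\begin{abstract}
We find the exact order of uniform approximation on the unit disk by reciprocals of polynomials. If $f$ belongs to the disk algebra and has no zeros in the open disk, then the error for degree $n$ is $O(\w(f,n^{-2/3}))$, and it is at most $c\,\w(f,n^{-1/2})$ with an absolute constant $c$. Neither estimate can be improved, even if numerators of any fixed degree are allowed. In particular, the Jackson estimate $c\,\w(f,1/n)$, which Levin and Saff proved on an interval and for special classes on the disk, is false on the disk in general. For H\"older smoothness $0<\alpha<3/2$ the exact rate is $n^{-2\alpha/3}$. The approximating polynomials are given by an explicit formula.
\end{abstract}

\section{Introduction}

Recall that the disk algebra $A(\D)$ consists of the functions that are analytic in $\D:=\{|z|<1\}$ and continuous on $\Dc$, with the norm $\norm f:=\max_{\Dc}|f|$. Let $\T:=\partial\D$, and let $\Pi_n$ be the space of complex polynomials of degree at most $n$. For $k,n\ge0$, denote
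\[
E_{k,n}(f):=\inf\left\{\norm{f-q/p}\;\big|\; q\in\Pi_k,\ p\in\Pi_n,\ p\ne0 \text{ on }\Dc\right\}.
\]
For fixed $k$, these numbers are the errors in the $k$th row of the Walsh table of $f$. In particular,
\[
E_n(f):=E_{0,n}(f)
\]
is the error of approximation by reciprocals of polynomials, which are the transfer functions of all-pole (autoregressive) filters.

Let $\Z$ be the set of all $f\in A(\D)$ having no zeros in $\D$. Zeros on $\T$ are allowed, and they are the source of all difficulties. By a theorem of Walsh \cite{walsh}, a function $f\not\equiv0$ satisfies $E_n(f)\to0$ if and only if $f\in\Z$.

We measure smoothness by
\[
\w(f,t):=\sup\left\{|f(z)-f(a)|\;\big|\; z,a\in\Dc,\ |z-a|\le t\right\},
\]
and often use the inequality $\w(f,st)\le(1+s)\w(f,t)$. We write $f\in\Lip\alpha$ if $0<\alpha\le1$ and $\w(f,t)=O(t^\alpha)$, or if $1<\alpha\le2$ and $f'\in\Lip(\alpha-1)$. The letters $c$ and $C$ stand for positive constants that may change from line to line, and $X\sim Y$ means that $c^{-1}X\le Y\le cX$.

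For polynomials, Jackson's theorem gives $E_{n,0}(f)\le c\,\w(f,1/n)$. Levin and Saff \cite{ls88,ls89} showed that, on an interval, reciprocals of complex polynomials obey the same estimate for every continuous function. This was extended to $L_p$ norms and to rational functions with a prescribed numerator degree in \cite{lls,dly,ll}. On the disk, the closest result known to us is also due to Levin and Saff. We paraphrase it for comparison and do not use it in the proofs.

\begin{theorema}[\cite{ls87}]\label{thmA}
\mbox{}
\begin{enumerate}[\rm(i)]
\item For every $\alpha>0$, $E_n\left((1-z)^\alpha\right)\sim n^{-\alpha}$.
\item If the values of $f\in\Z$ lie in a half-plane bounded by a line through the origin, then
\begin{equation}\label{jackson}
E_n(f)\le c\,\w(f,1/n).
\end{equation}
\end{enumerate}
\end{theorema}

This leaves the problem of a quantitative form of Walsh's theorem. Does \eqref{jackson} hold for all $f\in\Z$, and if not, what replaces it? To the best of our knowledge this has remained open, and no estimate in terms of $\w(f,\cdot)$ valid for all $f\in\Z$ has been available.

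In this paper we settle both questions. For $f\in\Z$, $n\in\N$ and $1\le\mu\le\infty$, let
\[
\mu(f):=1+\ln\frac{\norm f}{|f(0)|}\qquad\text{and}\qquad
\delta_n(\mu):=\min\left\{\left(\frac{\mu}{n^2}\right)^{1/3},\ \frac1{\sqrt n}\right\}.
\]
Our main results are Theorem~\ref{direct} (the estimate $E_n(f)\le c\,\w(f,\delta_n(\mu(f)))$ with an absolute constant), Theorem~\ref{example} (exact order for individual functions) and Theorem~\ref{classes} (sharpness for every majorant of $\w(f,\cdot)$ and every $\mu\ge2$, in every row of the Walsh table). For instance,
\[
f(z)=(1-z)^2\exp\left(-\frac{1+z}{1-z}\right)
\]
belongs to $\Z\cap\Lip1$, but $E_n(f)\sim n^{-2/3}$. Hence \eqref{jackson} fails even if $c$ is allowed to depend on $f$.

Theorem~\ref{smooth} extends the exact rate $n^{-2\alpha/3}$ to all classes $\Lip\alpha$ with $\alpha<3/2$. For $\alpha\ge3/2$ the exponent saturates at $1$, and there our upper and lower bounds differ by a factor $\ln n$. In the Appendix we show that \eqref{jackson} does hold whenever $\ln f$ is a Bloch function, which extends Theorem~\ref{thmA}(ii).

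For the direct estimates, we solve the equation $w=rzf(w)^{1/n}$ and replace $f$ by $f(w(z))$. By Lagrange's inversion formula, $1/f(w(z))$ is very close to a polynomial of degree $n$. Equations of this kind are familiar as subordination relations in free probability (see \cite{biane} for the additive version). Lemma~\ref{logbound}, which controls $|w(z)-z|$, is in the spirit of the estimates for smooth analytic functions in \cite{shirokov,dyakonov}. The lower estimates rest on Lemma~\ref{rigid}, a quantitative relative of the boundary rigidity theorem of Burns and Krantz \cite{bk}. The classical facts on Herglotz and Cauchy integrals that we use can be found in \cite{duren}.

\section{Some properties of zero-free functions}

We call $f\in\Z$ \emph{normalized} if $\norm f=1$ and $f(0)>0$. Every $f\in\Z$ is a constant multiple of a normalized function. A normalized function is always written as $f=e^{-H}$, where $H$ is analytic in $\D$ and $H(0)$ is real. Then $\Re H\ge0$ and $\mu(f)=1+H(0)$. For $s>0$, the function $f^s:=e^{-sH}$ is normalized as well.

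\begin{lemma}\label{logbound}
Let $f=e^{-H}$ be normalized, $0<\delta\le1$, $K\ge1$ and $|a|\le1-\delta$. If
\begin{equation}\label{growth}
|f(z)|\le K|f(a)|\left(1+|z-a|/\delta\right),\quad z\in\D,
\end{equation}
then
\[
|H(a)|\le c\min\left\{\sqrt{\mu(f)/\delta},\ 1/\delta\right\},
\]
where $c$ depends only on $K$.
\end{lemma}

\begin{proof}
Denote $b:=|f(a)|$. Taking the supremum in \eqref{growth} gives $1\le3Kb/\delta$, and so
\[
0\le\Re H(a)\le\ln(3K/\delta)\le c\,\delta^{-1/2}.
\]
The minimum in the statement is at least $\delta^{-1/2}$, so it remains to estimate $\Im H(a)$.

Let $v(z):=b\left(1+(1-\bar az)/\delta\right)$. Since $\Re(1-\bar az)>0$ and $|z-a|\le|1-\bar az|$ in $\D$, we have $\Re v>0$ and $|v(z)|\ge b(1+|z-a|/\delta)/2$. Therefore,
\[
|f|\le2K\min\{1,|v|\}\le4K\left|\frac{v}{1+v}\right| .
\]
With the principal branch of the logarithm, the function
\[
H_1:=H-\ln(1+1/v)+\ln(4K)
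\]
thus has nonnegative real part in $\D$. The numbers $v(0)$ and $v(a)$ are positive. Hence $H_1(0)$ is real, $H_1(0)\le c\,\mu(f)$, and $\Im H_1(a)=\Im H(a)$. Moreover, with $x:=(1-|a|^2)/\delta\ge1$,
\[
\Re H_1(a)\le\ln\frac{4Kv(a)}{b}=\ln\left(4K(1+x)\right)\le cx .
\]
By the Herglotz theorem, $H_1(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)$ with a nonnegative measure $\sigma$, and so
\[
I:=\int_\T\frac{d\sigma(\zeta)}{|\zeta-a|^2}=\frac{\Re H_1(a)}{1-|a|^2}\le\frac c\delta .
\]
We have both $\sigma(\T)=H_1(0)\le c\,\mu(f)$ and $\sigma(\T)\le4I\le c/\delta$. The Cauchy--Schwarz inequality gives $|H_1(a)|\le2\sqrt{\sigma(\T)I}$, and the lemma follows.
\end{proof}

We need a version of this estimate for smoother functions. If $1<\alpha\le2$ and $|f'(z)-f'(a)|\le L|z-a|^{\alpha-1}$ on $\Dc$, denote
\[
\rho(a):=\max\left\{|f(a)|^{1/\alpha},\ |f'(a)|^{1/(\alpha-1)}\right\}.
\]
The function $\rho$ is bounded. Since $|f(z)-f(a)-f'(a)(z-a)|\le L|z-a|^\alpha$, we also have
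\begin{equation}\label{slow}
\rho(z)\le C\left(\rho(a)+|z-a|\right),\quad z,a\in\Dc .
\end{equation}

\begin{lemma}\label{logsmooth}
Let $1<\alpha\le2$, and let $f=e^{-H}\in\Lip\alpha$ be normalized. Then
\[
|H(a)|\le C\left(\rho(a)^{-1/2}+\ln\frac1{1-|a|}\right),\quad a\in\D,
\]
where $C$ depends only on $f$ and $\alpha$.
\end{lemma}

\begin{proof}
Since $\rho$ is bounded, we may assume that $|a|>1/2$. Fix $\eta>0$ so small that
\[
\eta\sup\rho\le1/2,\qquad 2\eta+L(2\eta)^\alpha\le1/2,\qquad L(2\eta)^{\alpha-1}\le1/2 .
\]
Let $d:=\eta\rho(a)$ and $U:=\{z\in\D\mid|z-a|\le2d\}$. Put $a_t:=a-ta/|a|$ for $0\le t\le d$, and $b:=a_d$. Note that $|b|\le1-d$. We claim that
\begin{equation}\label{claim}
|f(b)|\ge C^{-1}d^{\,\alpha}\qquad\text{and}\qquad|H(a)-H(b)|\le3+3\ln\frac1{1-|a|}.
\end{equation}

{\bf Case 1:} $|f(a)|=\rho(a)^\alpha$.\\
By the choice of $\eta$, $|f-f(a)|\le|f(a)|/2$ on $U$, and both inequalities follow.

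{\bf Case 2:} $|f'(a)|=\rho(a)^{\alpha-1}$.\\
Now $|f'-f'(a)|\le|f'(a)|/2$ on the convex set $U$. Hence $|f(z)-f(z')|\ge|f'(a)||z-z'|/2$ for $z,z'\in U$. The open disk with center $a_t$ and radius $s_t:=\min\{d,1-|a|+t\}$ lies in $U$ and contains no zeros of $f$. Rouch\'e's theorem, applied on smaller concentric circles, shows that
\[
|f(a_t)|\ge|f'(a)|\,s_t/2 .
\]
For $t=d$ this is the first inequality in \eqref{claim}. It also gives
\[
|H'(a_t)|\le\frac3{s_t}\le\frac3d+\frac3{1-|a|+t},
\]
and integration over $0\le t\le d$ yields the second one.

By \eqref{slow} and \eqref{claim},
\[
|f(z)|^{1/\alpha}\le\rho(z)\le C(d+|z-b|)\le C|f(b)|^{1/\alpha}\left(1+|z-b|/d\right).
\]
Lemma~\ref{logbound}, applied to $f^{1/\alpha}$ at the point $b$ with $\delta=d$, gives $|H(b)|\le Cd^{-1/2}$. Together with \eqref{claim}, this proves the lemma.
\end{proof}

\begin{lemma}\label{radial}
If $p\in\Pi_n$ has no zeros in $\D$ and $0\le t_1<t_2<1$, then
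\[
-n\ln\frac{1-t_1}{1-t_2}\le\ln\left|\frac{p(t_2)}{p(t_1)}\right|\le n(t_2-t_1).
\]
\end{lemma}

\begin{proof}
Write $p(z)=p(0)\prod_{j=1}^n(1+b_jz)$ with $|b_j|\le1$. For $0\le t<1$, the derivative of $\ln|1+b_jt|$ equals $\Re\left(b_j/(1+b_jt)\right)$. This number lies between $-1/(1-t)$ and $1/(1+t)\le1$.
\end{proof}

\section{Auxiliary results}

We write $[w^j]g$ for the $j$th Taylor coefficient of $g$ at the origin. Lagrange's formula (see \cite[\S7.32]{ww}) states that if $\phi$ and $\Psi$ are analytic near $0$, $\phi(0)\neq0$, and $W(\zeta)$ is the solution of $W=\zeta\phi(W)$ with $W(0)=0$, then
\begin{equation}\label{lagrange}
[\zeta^j]\,\Psi(W(\zeta))=\frac1j\,[w^{j-1}]\left(\Psi'\phi^{\,j}\right),\quad j\ge1 .
\end{equation}

\begin{lemma}\label{main}
Let $f=e^{-H}$ be normalized, $n\in\N$ and $0<r<1$. For every $z\in\Dc$, the equation
\[
w=rz\,e^{-H(w)/n}
\]
has exactly one solution $w=w(z)$ in $\D$, and the following statements hold.
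\begin{enumerate}[\rm(i)]
\item $|w(z)|\le r$ and $|w(z)-z|\le1-r+|H(w(z))|/n$.
\item If $\eta>0$ and $|H|\le n\eta$ on the set
\[
V(z,\eta):=\left\{a\;\big|\;|a|\le r,\ |a-rz|\le\eta\right\},
\]
then $w(z)\in V(z,\eta)$.
\item With $\tau:=2n(1-f(0))\,r^n/(1-r)$,
\[
E_n(f)\le\sup_{z\in\Dc}|f(z)-f(w(z))|+2\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:=e^{-H/n}$, so that $|\phi|\le1$, and let $|\zeta|<1$. Rouch\'e's theorem on the circles $|w|=s$, $|\zeta|<s<1$, shows that $w-\zeta\phi(w)$ has exactly one zero $W(\zeta)$ in $\D$, and that this zero is simple. Hence $W$ is analytic in $\D$, and $w(z)=W(rz)$.

Since $|1-e^{-u}|\le|u|$ for $\Re u\ge0$, we have
\[
|rz\phi(a)|\le r\qquad\text{and}\qquad|rz\phi(a)-rz|\le|H(a)|/n,\qquad a\in\D .
\]
This gives (i). Under the assumption of (ii), it also shows that $a\mapsto rz\phi(a)$ maps the compact convex set $V(z,\eta)$ into itself. By Brouwer's theorem the map has a fixed point there, and this point must be $w(z)$.

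To prove (iii), consider
\[
G(\zeta):=\frac1{f(W(\zeta))}=\sum_{j=0}^\infty\gamma_j\zeta^j,\quad|\zeta|<1 .
\]
Let $j>n$ and $s:=j/n-1\ge1/n$. By \eqref{lagrange} with $\Psi=e^H$,
\[
\gamma_j=\frac1j\,[w^{j-1}]\left(H'e^{-sH}\right)=-\frac1s\,[w^j]f^s .
\]
Since $s>0$, we have $|f^s|\le1$, and so $1-f^s$ has nonnegative real part. Carath\'eodory's inequality for the coefficients of such functions gives
\[
\left|[w^j]f^s\right|\le2\left(1-f(0)^s\right)\le2\max\{1,s\}\,(1-f(0)).
\]
Thus $|\gamma_j|\le2n(1-f(0))$ for all $j>n$. Consequently, the polynomial
\[
p(z):=\sum_{j=0}^n\gamma_jr^jz^j
\]
satisfies $|p(z)-G(rz)|\le\tau$ on $\Dc$.

If $\tau\le1/2$, then $|G|\ge1$ implies that $|p|\ge1/2$ and $|1/p(z)-f(w(z))|\le2\tau$ on $\Dc$, which gives (iii). If $\tau>1/2$, then (iii) holds because $E_n(f)\le\norm f=1$.
\end{proof}

\begin{remark}
The same computation for $j\le n$ gives the polynomial explicitly:
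\[
p(z)=\sum_{j=0}^{n-1}\frac{n}{n-j}\left([w^j]f^{\,j/n-1}\right)(rz)^j+\left([w^n]H\right)(rz)^n,
\]
where $f^{\,j/n-1}:=e^{(1-j/n)H}$.
\end{remark}

The next lemma says that a function with nonnegative real part which is almost linear on a boundary segment stays almost linear far into the half-plane.

\begin{lemma}\label{rigid}
Let $h$ be analytic with $\Re h\ge0$ in the half-plane $\Re\zeta>0$, and continuous up to the segment $[-i,i]$. Suppose that, for some real $M$, $\gamma$ and some $A>0$,
\[
|h(iy)-iMy-i\gamma|\le A,\quad-1\le y\le1 .
\]
Then, with an absolute constant $c_*$,
\[
Mx-c_*Ax^3\le\Re h(x)\le Mx+c_*Ax,\quad x\ge1 .
\]
\end{lemma}

\begin{proof}
By the Herglotz theorem,
\[
h(\zeta)=a\zeta+i\gamma_0+\frac1\pi\int_{\mathbb R}\left(\frac1{\zeta-it}-\frac{it}{1+t^2}\right)d\sigma(t),
\]
where $a\ge0$, $\gamma_0\in\mathbb R$, $\sigma\ge0$ and $\int(1+t^2)^{-1}d\sigma<\infty$. On $(-1,1)$, the measure $\sigma$ has the density $\Re h(it)\in[0,A]$. Let
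\[
h_1(\zeta):=\frac1\pi\int_{(-1,1)}\frac{d\sigma(t)}{\zeta-it}\qquad\text{and}\qquad h_0:=h-h_1 .
\]
Then $0\le\Re h_1\le A$. Since the Hilbert transform is bounded in $L_2$, we also have $\int_{-1}^1|h_1(iy)|^2dy\le cA^2$.

The function $h_0$ continues analytically across $(-i,i)$, and for $0<y<1$,
\[
\frac{h_0(iy)-h_0(-iy)}{2iy}=a+\frac1\pi\int_{|t|\ge1}\frac{d\sigma(t)}{t^2-y^2}=:B(y).
\]
By Chebyshev's inequality, there are $y_1\in[1/4,1/3]$ and $y_2\in[1/2,2/3]$ such that $|h_1(\pm iy_l)|\le cA$, $l=1,2$. The assumption on $h$ then gives $|B(y_l)-M|\le cA$.

Denote $J:=\int_{|t|\ge1}t^{-4}d\sigma(t)$. We have
\[
B(y_2)-B(y_1)\ge\frac{y_2^2-y_1^2}{\pi}\,J\qquad\text{and}\qquad0\le B(y_1)-B(0)\le cJ .
\]
Hence $J\le cA$ and $|B(0)-M|\le cA$. Finally, for $x>0$,
\[
0\le B(0)-\frac{\Re h_0(x)}x=\frac1\pi\int_{|t|\ge1}\left(\frac1{t^2}-\frac1{t^2+x^2}\right)d\sigma(t)\le\frac{x^2J}\pi .
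\]
It remains to recall that $0\le\Re h_1(x)\le A$ and $x\ge1$.
\end{proof}

\section{Direct theorems}

\begin{theorem}\label{direct}
For every $f\in\Z$ and $n\in\N$,
\[
E_n(f)\le c\,\w\left(f,\delta_n(\mu(f))\right),
\]
where $c$ is an absolute constant. In particular,
\[
E_n(f)\le c\,\w(f,n^{-1/2})\qquad\text{and}\qquad E_n(f)\le c\,\mu(f)^{1/3}\,\w(f,n^{-2/3}).
\]
\end{theorem}

\begin{proof}
We may assume that $f=e^{-H}$ is normalized and not constant. Denote
\[
\delta:=\delta_n(\mu(f)),\qquad\e:=\w(f,\delta),\qquad r:=1-\delta/2 .
\]
Then $n^{-2/3}\le\delta\le1$, and the definition of $\delta_n$ implies that
\[
\min\left\{\sqrt{\mu(f)/\delta},\ 1/\delta\right\}\le n\delta .
\]
If $|a|\le r$ and $|f(a)|\ge\e$, then
\[
|f(z)|\le|f(a)|+\e(1+|z-a|/\delta)\le2|f(a)|(1+|z-a|/\delta),\quad z\in\D .
\]
Lemma~\ref{logbound}, with $K=2$ and $\delta/2$ in place of $\delta$, gives an absolute constant $c_1$ such that
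\begin{equation}\label{good}
|H(a)|\le c_1n\delta\qquad\text{whenever }\ |a|\le r\ \text{ and }\ |f(a)|\ge\e .
\end{equation}
Fix $z\in\Dc$, and let $w:=w(z)$ be as in Lemma~\ref{main}.

{\bf Case 1:} $|f(w)|\ge\e$.\\
By \eqref{good} and Lemma~\ref{main}(i), $|z-w|\le(c_1+1)\delta$. Hence $|f(z)-f(w)|\le(c_1+2)\e$.

{\bf Case 2:} $|f(w)|<\e$.\\
The set $V(z,c_1\delta)$ contains a point $a$ with $|f(a)|<\e$. Indeed, otherwise \eqref{good} and Lemma~\ref{main}(ii) would place $w$ in this set, and then $|f(w)|\ge\e$. Since $|z-a|\le(c_1+1)\delta$, we get $|f(z)|\le(c_1+3)\e$. Hence $|f(z)-f(w)|\le(c_1+4)\e$.

It remains to estimate $\tau$ in Lemma~\ref{main}(iii). We have $1-f(0)\le\w(f,1)\le2\e/\delta$, and so
\[
\tau\le8n\delta^{-2}e^{-n\delta/2}\,\e\le8n^{7/3}\exp\left(-n^{1/3}/2\right)\e\le c\,\e .
\]
Therefore $E_n(f)\le c\,\e$.
\end{proof}

\begin{corollary}\label{rows}
If $f\in A(\D)$ has at most $k$ zeros in $\D$, counting multiplicities, then
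\[
E_{k,n}(f)\le C\,\w(f,n^{-2/3}),\quad n\in\N,
\]
where $C$ depends only on $f$.
\end{corollary}

\begin{proof}
We may assume that $f$ is not constant, so that $t\le C\w(f,t)$ for $0<t\le1$. Write $f=qg$, where $g\in\Z$ and all zeros of $q\in\Pi_k$ lie in $\D$. The function $1/q$ is Lipschitz near $\T$, and $g$ is Lipschitz on compact subsets of $\D$. Hence $\w(g,t)\le C\w(f,t)$ for $0<t\le1$. Now use $E_{k,n}(f)\le\norm qE_n(g)$ and Theorem~\ref{direct}.
\end{proof}

\begin{theorem}\label{smooth}
Let $0<\alpha\le3/2$ and $f\in\Z\cap\Lip\alpha$. Then, for $n\ge2$,
\[
E_n(f)\le C\begin{cases}n^{-2\alpha/3},&\text{if }\ 0<\alpha<3/2,\\ n^{-1}\ln n,&\text{if }\ \alpha=3/2,\end{cases}
\]
where $C$ depends only on $f$ and $\alpha$.
\end{theorem}

\begin{proof}
For $\alpha\le1$ this follows from Theorem~\ref{direct}. Let $1<\alpha\le3/2$. We may assume that $f=e^{-H}$ is normalized and that $n$ is large. Put
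\[
\delta:=n^{-2/3}\qquad\text{and}\qquad r:=1-3n^{-1}\ln n .
\]
Then $1-r\le C\delta$, and $\tau\le1/n$ in Lemma~\ref{main}(iii). By Lemma~\ref{logsmooth}, since $\delta^{-1/2}=n\delta$,
\begin{equation}\label{good2}
|H(a)|\le C\left(\rho(a)^{-1/2}+\ln n\right)\le C_1n\delta\qquad\text{whenever }\ |a|\le r\ \text{ and }\ \rho(a)\ge\delta .
\end{equation}
Fix $z\in\Dc$ and let $w:=w(z)$.

{\bf Case 1:} $\rho(w)\ge\delta$.\\
By \eqref{good2} and Lemma~\ref{main}(i),
\[
|z-w|\le Cn^{-1}\left(\rho(w)^{-1/2}+\ln n\right)\le C\delta\le C\rho(w).
\]
By \eqref{slow}, $|f'|\le C\rho(w)^{\alpha-1}$ on the segment $[z,w]$. Since $\rho$ is bounded and $\alpha\le3/2$,
\[
|f(z)-f(w)|\le Cn^{-1}\left(\rho(w)^{\alpha-3/2}+\ln n\right)\le Cn^{-1}\left(\delta^{\alpha-3/2}+\ln n\right)=C\left(\delta^\alpha+n^{-1}\ln n\right).
\]

{\bf Case 2:} $\rho(w)<\delta$.\\
By \eqref{good2} and Lemma~\ref{main}(ii), the set $V(z,C_1\delta)$ contains a point $a$ with $\rho(a)<\delta$. Hence $\rho(z)\le C\delta$ by \eqref{slow}, and so $|f(z)|+|f(w)|\le C\delta^\alpha$.

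Lemma~\ref{main}(iii) now gives $E_n(f)\le C\left(n^{-2\alpha/3}+n^{-1}\ln n\right)$, as required.
\end{proof}

\section{Lower estimates}

We use the variable
\[
\lambda=\lambda(z):=\frac{1+z}{1-z},
\]
which maps $\D$ onto the half-plane $\Re\lambda>0$. Note that $1-z=2/(1+\lambda)$. For $\beta,m>0$ and $T_0\ge1$, let
\[
F_{\beta,m,T_0}(z):=\left(1+\lambda/T_0\right)^{-\beta}e^{-m\lambda},\qquad F_{\beta,m,T_0}(1):=0 .
\]
This function belongs to $\Z$ and has norm $1$.

\begin{proposition}\label{lower}
For every $\beta>0$ there is a constant $c_0=c_0(\beta)\in(0,1/2]$ with the following property. If $m>0$, $T\ge T_0\ge1$, and the integers $k,n\ge0$ satisfy
\begin{equation}\label{range}
k+1\le c_0\,mT\qquad\text{and}\qquad n\le c_0\,\frac{m^2T^3}{k+1},
\end{equation}
then
\[
E_{k,n}\left(F_{\beta,m,T_0}\right)\ge2^{-1-\beta/2}\left(T_0/T\right)^\beta .
\]
\end{proposition}

\begin{proof}
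Denote $F:=F_{\beta,m,T_0}$ and $\theta:=2^{-1-\beta/2}$. All constants in this proof depend only on $\beta$. Suppose that $q\in\Pi_k$, that $p\in\Pi_n$ has no zeros in $\Dc$, and that
\[
\norm{F-q/p}\le\theta\,(T_0/T)^\beta .
\]
We show that this contradicts \eqref{range} if $c_0$ is small.

The function $v:=(1+\lambda/T)^\beta(1+\lambda/T_0)^{-\beta}$ belongs to $A(\D)$ and satisfies $|v|\ge(T_0/T)^\beta$. It is positive and nonincreasing along the half-line $\lambda>0$. With $\zeta:=\lambda/T$ and $M:=mT$, we get
\begin{equation}\label{close}
\left|\frac q{pv}-(1+\zeta)^{-\beta}e^{-M\zeta}\right|\le\theta,\quad\Re\zeta\ge0 .
\end{equation}
In particular, $|q/(pv)|\le2$. Also, $|1+iy|^{-\beta}\ge2\theta$ for $|y|\le1$. Hence, for $\zeta=iy$ with $|y|\le1$,
\begin{equation}\label{close2}
\frac q{pv}=(1+iy)^{-\beta}e^{-iMy}\left(1+\xi(y)\right),\qquad|\xi(y)|\le1/2 .
\end{equation}

Let $\mathcal B$ be the finite Blaschke product formed from the zeros of $q$ in $\D$. Then $q_1:=q/\mathcal B\in\Pi_k$ has no zeros in $\D$, and $|q_1/(2pv)|\le1$ by the maximum principle. Regard
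\[
h:=-\ln\frac{q_1}{2pv}
\]
as a function of $\zeta$. It is analytic with $\Re h\ge0$ for $\Re\zeta>0$. By \eqref{close2}, it is continuous up to $[-i,i]$, and
\[
h(iy)=iMy+\ln2+\beta\ln(1+iy)-\ln(1+\xi(y))+i\arg\mathcal B
\]
for a continuous branch of $\arg\mathcal B$. The total variation of $\arg\mathcal B$ on $\T$ is at most $2\pi k$. Therefore $h$ satisfies the assumptions of Lemma~\ref{rigid} with $A:=c_2(k+1)$, where $c_2=c_2(\beta)$.

Put $x:=\sqrt{M/(8c_*A)}$. If $c_0$ is small, the first inequality in \eqref{range} implies that $x\ge4$. Lemma~\ref{rigid} gives
\begin{equation}\label{below}
\Re h(x)-\Re h(x/4)\ge\frac34Mx-2c_*Ax^3=\frac12Mx .
\end{equation}

The points $\zeta=x/4$ and $\zeta=x$ correspond to points $0\le t_1<t_2<1$ of the disk with
\[
t_2-t_1\le1-t_1=\frac2{1+Tx/4}\le\frac8{Tx}\qquad\text{and}\qquad\frac{1-t_1}{1-t_2}=\frac{1+Tx}{1+Tx/4}\le4 .
\]
We have $\Re h=\ln|p|-\ln|q_1|+\ln|2v|$. Lemma~\ref{radial}, applied to $p$ and $q_1$, and the monotonicity of $v$ yield
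\begin{equation}\label{above}
\Re h(x)-\Re h(x/4)\le\frac{8n}{Tx}+k\ln4\le\frac{8n}{Tx}+\frac14Mx .
\end{equation}
In the last step we used $k\le c_0M\le M/2$ and $x\ge4$. Comparing \eqref{below} and \eqref{above}, we conclude that
\[
n\ge\frac{TMx^2}{32}=\frac1{256\,c_*c_2}\cdot\frac{m^2T^3}{k+1}.
\]
This contradicts the second inequality in \eqref{range} if $c_0<1/(256\,c_*c_2)$.
\end{proof}

\begin{theorem}\label{example}
Let $0<\alpha\le2$ and
\[
f_\alpha(z):=(1-z)^{2\alpha}\exp\left(-\frac{1+z}{1-z}\right).
\]
Then $f_\alpha\in\Z\cap\Lip\alpha$, and for $n\in\N$ and $0\le k\le\sqrt n$,
\begin{equation}\label{exlow}
E_{k,n}(f_\alpha)\ge c\left(n(k+1)\right)^{-2\alpha/3},
\end{equation}
where $c>0$ depends only on $\alpha$. Consequently, if $0<\alpha<3/2$ and $k$ is fixed, then
\[
E_{k,n}(f_\alpha)\sim n^{-2\alpha/3},\quad n\to\infty .
\]
\end{theorem}

\begin{proof}
Let $j:=\lceil\alpha\rceil$ and $u:=(1-|z|^2)/|1-z|^2$. Since $u^{j-\alpha}e^{-u}$ is bounded,
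\[
\left|f_\alpha^{(j)}(z)\right|\le c\,|1-z|^{2\alpha-2j}e^{-u}\le c\,(1-|z|)^{\alpha-j},\quad z\in\D .
\]
By the Hardy--Littlewood theorem (see \cite[Chapter 5]{duren}), $f_\alpha\in\Lip\alpha$.

Next, $f_\alpha=4^\alpha F_{2\alpha,1,1}$. Let $c_0:=c_0(2\alpha)$ and $T:=2c_0^{-1}(n(k+1))^{1/3}$. Since $n\ge(k+1)^2/4$, both conditions in \eqref{range} hold with $m=1$. Proposition~\ref{lower} gives \eqref{exlow}. The last statement follows from \eqref{exlow}, Theorem~\ref{smooth} and the inequality $E_{k,n}\le E_n$.
\end{proof}

\begin{remark}
Polynomials of degree $n$ approximate $f_\alpha$ with error $O(n^{-\alpha})$. By \eqref{exlow}, rational functions with denominators of degree $n$ can reach this rate only if the degrees of their numerators are at least $c\sqrt n$.
\end{remark}

\begin{remark}
No amount of smoothness guarantees a rate better than $1/n$, as Theorem~\ref{thmA}(i) shows. Here is a direct argument. If $\norm{1-z-1/p}\le\e\le1/4$ and $p\in\Pi_n$, then $|p(1)|\ge1/\e$ and $|p(1-4\e)|\le1/(3\e)$. Lemma~\ref{radial} gives $\ln3\le4n\e$, and so $E_n(1-z)\ge1/(4n)$. Thus the best exponent for $\Z\cap\Lip\alpha$ is $\min\{2\alpha/3,1\}$. We do not know whether the factor $\ln n$ in Theorem~\ref{smooth} is needed.
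\end{remark}

\section{Exact order on classes}

Let $\Omega\not\equiv0$ be a continuous nondecreasing concave function on $[0,\infty)$ with $\Omega(0)=0$. For $2\le\mu\le\infty$, denote
\[
\Z(\Omega,\mu):=\left\{f\in\Z\;\big|\;\mu(f)\le\mu\ \text{ and }\ \w(f,t)\le\Omega(t)\ \text{ for all }t>0\right\}.
\]

\begin{theorem}\label{classes}
For all $\Omega$ and $\mu$ as above, $k\ge0$ and $n\in\N$,
\[
\sup_{f\in\Z(\Omega,\mu)}E_{k,n}(f)\sim\Omega\left(\delta_n(\mu)\right),
\]
where the equivalence constants depend only on $k$.
\end{theorem}

\begin{proof}
The upper estimate follows from Theorem~\ref{direct}. For the lower one, let $\nu:=\min\{\mu,\sqrt n\}\ge1$, so that $\delta:=\delta_n(\mu)=(\nu/n^2)^{1/3}$. Put
\[
m:=\nu/4,\qquad T:=\Lambda\,(n/\nu^2)^{1/3}\ge\Lambda,\qquad F:=F_{2,m,T},
\]
where $\Lambda\ge4$. We have $mT\ge\Lambda/4$ and $m^2T^3=\Lambda^3n/16$. Hence \eqref{range} holds if $\Lambda$ is large enough, depending only on $k$. Proposition~\ref{lower} with $T_0=T$ gives
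\[
E_{k,n}(F)\ge1/4 .
\]

Since $\lambda(0)=1$ and $\mu\ge2$,
\[
\mu(F)=1+m+2\ln(1+1/T)\le3/2+\mu/4\le\mu .
\]
Also, $d\lambda/dz=(1+\lambda)^2/2$ and $|1+\lambda|\le|T+\lambda|$, and so
\[
|F'(z)|\le\left(m+\frac2T\right)\frac{T^2}{|T+\lambda|^2}\cdot\frac{|1+\lambda|^2}2\le\frac32\,mT^2\le\frac{\Lambda^2}\delta .
\]
By the concavity and monotonicity of $\Omega$,
\[
\w(F,t)\le\Lambda^2\min\{1,t/\delta\}\le\Lambda^2\,\Omega(t)/\Omega(\delta).
\]
Therefore $f:=\Lambda^{-2}\Omega(\delta)F$ belongs to $\Z(\Omega,\mu)$, and $E_{k,n}(f)\ge\Omega(\delta)/(4\Lambda^2)$.
\end{proof}

The case $\mu=\infty$ shows that $n^{-1/2}$ is the best step in an estimate whose constant does not depend on $f$. For every fixed finite $\mu$, the exact order is $\Omega(n^{-2/3})$.

\begin{remark}
The supremum in Theorem~\ref{classes} does not change if it is restricted to functions that are analytic and zero-free in a neighborhood of $\Dc$. Indeed, $f(r\,\cdot)\in\Z(\Omega,\mu)$ for $f\in\Z(\Omega,\mu)$ and $0<r<1$, and $\norm{f-f(r\,\cdot)}\to0$ as $r\to1$. So excluding singular inner factors does not restore \eqref{jackson} with an absolute constant.
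\end{remark}

\section{Appendix}

The examples above wind rapidly around the origin near their boundary zero. We now show that \eqref{jackson} holds under a condition that rules this out. The proof uses the fact that Jackson kernels respect weights which vary at most polynomially on the scale $1/n$, as in the theory of doubling weights \cite{mt}.

\begin{theorem}\label{bloch}
Let $f\in\Z$ and $b>0$, and suppose that $(1-|z|)\,|f'(z)/f(z)|\le b$ in $\D$. Then
\[
E_n(f)\le c\,\w(f,1/n),\quad n\in\N,
\]
where $c$ depends only on $b$.
\end{theorem}

The assumption holds if $\arg f$ is bounded in $\D$ (by the Schwarz--Pick lemma), and if $f$ is univalent (by Koebe's theorem).

\begin{proof}
Let $N\ge2$ be an integer. Put $f_N(z):=f((1-1/N)z)$, $g(x):=f_N(e^{ix})$ and $s:=\lceil7b\rceil$. For $|t|\le\pi$, a continuous branch of $\ln g$ satisfies
\begin{equation}\label{vary}
|\ln g(x+t)-\ln g(x)|\le s\ln(1+N|t|).
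\end{equation}
Indeed, if $N|t|\le1$, integration of $f'/f$ along the circle of radius $1-1/N$ gives the bound $bN|t|$. If $N|t|>1$, we integrate radially down to the circle of radius $1-\min\{|t|,1\}$, along this circle, and radially back. This gives the bound $2b\ln(N|t|)+\pi b$.

Let $\Lambda\in\N$ and $L:=\Lambda N$, and consider the Jackson kernel
\[
J(t):=\kappa\left(\frac{\sin(Lt/2)}{\sin(t/2)}\right)^{2s+4},\qquad\int_{-\pi}^\pi J(t)\,dt=1 .
\]
It satisfies $\int_{-\pi}^\pi|t|^jJ(t)\,dt\le cL^{-j}$ for $0\le j\le s+1$ (see \cite[Chapter 7, \S2]{dl}). Since $1/f_N$ is analytic on $\Dc$, the formula
\[
p(e^{ix}):=\int_{-\pi}^\pi\frac{J(t)}{g(x+t)}\,dt
\]
defines an algebraic polynomial of degree at most $(s+2)L$. By \eqref{vary},
\[
|g(x)p(e^{ix})-1|\le\int_{-\pi}^\pi J(t)\,sN|t|\,(1+N|t|)^s\,dt\le c/\Lambda .
\]
Fix $\Lambda=\Lambda(b)$ so that the right-hand side is at most $1/2$. Then $|f_Np-1|\le1/2$ on $\Dc$, and so $p$ has no zeros there. Using \eqref{vary} again, we get
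\begin{align*}
\left|g(x)-\frac1{p(e^{ix})}\right|&\le2|g(x)|\,|g(x)p(e^{ix})-1|\\
&\le2\int_{-\pi}^\pi J(t)\left|\frac{g(x)}{g(x+t)}\right||g(x)-g(x+t)|\,dt\\
&\le2\,\w(f,1/N)\int_{-\pi}^\pi J(t)(1+N|t|)^{s+1}\,dt\le c\,\w(f,1/N).
\end{align*}
By the maximum principle and the inequality $\norm{f-f_N}\le\w(f,1/N)$, it follows that $\norm{f-1/p}\le c\,\w(f,1/N)$.

If $n\ge2(s+2)\Lambda$, we take $N:=\lfloor n/((s+2)\Lambda)\rfloor$. For smaller $n$, we use $E_n(f)\le\norm{f-f(0)}\le n\,\w(f,1/n)$.
\end{proof}

\end{document}
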